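\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{The closed topological vertex of arbitrary valence via a flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We study the Gromov-Witten theory of $n$ rational $(-1,-1)$-curves through one point of a Calabi-Yau threefold. The case $n=3$ is the closed topological vertex of Bryan and Karp; for $n\geq 4$ the configuration is not toric. We remove the hypothesis on the formal neighborhood from their computation and extend it to four branches. For every $n$, we give a closed formula for the residue invariants in all genera and degrees, and we determine exactly which degrees contribute. The method is to flop one branch, which turns the vertex into a comb over a local curve.
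\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth quasi-projective Calabi-Yau threefold. A \emph{closed vertex of valence $n$} is a curve $C=C_1\cup\dots\cup C_n\subset Y$ whose components are $\P^1$'s with normal bundle $\O(-1)\oplus\O(-1)$, which pass through a point $p$ with distinct tangent lines, and which are otherwise disjoint. We write $N^g_\dd(C)$ for the contribution of maps to $C$ of degree $\dd=(d_1,\dots,d_n)$ to the genus $g$ invariants of $Y$, when it is defined. Set $|\dd|=\sum d_i$, and define $c_g$ by $\sum c_gu^{2g-2}=(2\sin(u/2))^{-2}$.

For $n=1$, Faber and Pandharipande \cite{FP} proved that $N^g_d=c_gd^{2g-3}$. For $n=3$ and $d_1,d_2,d_3>0$, under an assumption on the formal neighborhood of $C$, Bryan and Karp \cite{BK} proved that $N^g_\dd$ is $c_gd^{2g-3}$ if $\dd=(d,d,d)$ and is zero otherwise.

In general, maps to $C$ can deform off $C$, and one must define invariants by equivariant residues, as in \cite{BP,KLM}. Every closed vertex degenerates to a linear model with a scaling action of $\C^\times$. The residue invariants $R^g_\dd\in\mathbb{Q}$ of this model depend only on $g$ and $\dd$ (see Section~\ref{sec:local}). Our first result assumes nothing about the formal neighborhood.

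\begin{theorem}\label{thm:local}
Let $C\subset Y$ be a closed vertex of valence $n$.
\begin{enumerate}
\item[(a)] Suppose that $n\leq4$, that no three tangent lines are coplanar, and that $\dd$, extended by zeros to length four, is not a permutation of a vector $(a,a,b,b)$. Then $N^g_\dd(C)$ is defined for all $g$ and equals $R^g_\dd$. Its value is
\[
N^g_\dd(C)=c_gk^{2g-3}
\]
if $\dd$ is a permutation of $k(b\pm1,b,b,b)$ for integers $k\geq1$, $b\geq0$, and is zero otherwise.
\item[(b)] For any $n$, if the tangent lines are general and $|\dd|$ is odd, then $N^0_\dd(C)$ is defined and equals $R^0_\dd$.
\end{enumerate}
\end{theorem}

The range in (a) is optimal. If all $d_i>0$ and one of its hypotheses fails, then $N^g_\dd(C)$ is undefined in the linear model for every $g\geq1$ (Lemma~\ref{lem:four}).

Our main result computes $R^g_\dd$ for all $n$, $g$, and $\dd$. Put $q=e^{iu}$ and $[k]=q^{k/2}-q^{-k/2}$. Let $\Lambda=\bigoplus\Lambda_r$ be the ring of symmetric functions, with power sums $p_k$ and the Jack pairing
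\[
\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\,\mathfrak{z}(\mu)\,\alpha^{\ell(\mu)},\qquad \mathfrak{z}(\mu)=|\mathrm{Aut}\,\mu|\textstyle\prod\mu_i .
\]
With $\partial_k=\partial/\partial p_k$, the operator
\[
\sM=\frac12\sum_{k,l\geq1}\Bigl((k+l)p_kp_l\partial_{k+l}+\alpha\, kl\,p_{k+l}\partial_k\partial_l\Bigr)+\frac{\alpha-1}{2}\sum_{k\geq1}k^2\,\frac{1+q^k}{1-q^k}\,p_k\partial_k
\]
of \cite{BP,OP} has distinct eigenvalues on each $\Lambda_r$. Let $J_\lambda$, $\lambda\vdash r$, be its eigenfunctions; their labeling and normalization will not matter. Define
\begin{gather*}
P_\lambda(Q)=J_\lambda\big|_{p_k=\alpha(1+Q^k)/[k]},\qquad E(Q)=\exp\Bigl(-\sum_{k\geq1}\frac{Q^k}{k[k]^2}\Bigr),\\
\Omega_n(Q_0;Q_1,\dots,Q_n)=\sum_\lambda Q_0^{|\lambda|}\,\frac{P_\lambda(0)^2}{\langle J_\lambda,J_\lambda\rangle}\prod_{i=1}^n\frac{P_\lambda(Q_i)}{P_\lambda(0)} .
\end{gather*}
We set $R^g_\dd=0$ if some $d_i$ is negative.

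\begin{theorem}\label{thm:main}
The coefficients of $\Omega_n$ are rational functions of $\alpha$ and $q$ with no pole along $\alpha=-1/2$. For every $\dd\in\Z^n$ with $(d_2,\dots,d_n)\neq0$, the series $\sum_gR^g_\dd u^{2g-2}$ is the coefficient of
\[
Q_0^{\,d_2+\dots+d_n-d_1}\,Q_2^{d_2}\cdots Q_n^{d_n}
\]
in
\[
\log\Omega_n(Q_0;1,Q_2,\dots,Q_n)\Big|_{\alpha=-1/2}+\frac12\sum_{i=2}^n\log E(Q_i).
\]
\end{theorem}

The theorem covers every non-zero degree, since one may always insert a branch with $d_1=0$. In each degree it is a finite formula for all genera at once, and the answer is a rational function of $q$. For example, with $\sigma=(2\sin(u/2))^2$, the terms with $|\lambda|\leq2$ give
\[
\sum_gR^g_{1,1,1,1}u^{2g-2}=\frac4\sigma+\frac14,\qquad
\sum_gR^g_{2,1,1,1,1}u^{2g-2}=\frac{18}\sigma+\frac72+\frac\sigma8 .
\]

The formula shows that the Cremona symmetry used in \cite{BK} persists in every valence. This symmetry accounts for all of the degrees that do not contribute.

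\begin{theorem}\label{thm:cremona}
Let $\dd\in\Z_{\geq0}^n$ be non-zero, $n\geq 2$, and put $e=d_3+\dots+d_n$. If $e>0$, then $R^g_\dd=R^g_{\tau\dd}$, where
\[
\tau\dd=(e-d_1,\;e-d_2,\;d_3,\dots,d_n).
\]
Sort $\dd$ in decreasing order. As long as its entries are non-negative and $d_1+d_2>e>0$, apply $\tau$ and sort again. This process stops, and the last vector determines the following.
\begin{enumerate}
\item If it has a negative entry, or is $(k,l,0,\dots,0)$ with $k>l>0$, then $R^g_\dd=0$ for all $g$.
\item If it is $(k,0,\dots,0)$, then $R^g_\dd=c_gk^{2g-3}$.
\item If it is $(k,k,0,\dots,0)$, then $R^g_\dd=\frac12c_gk^{2g-3}$.
\item In the remaining case, where $d_1+d_2\leq e$, we have $R^0_\dd>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
No formula depending only on $g$ and $\dd$ can give $N^g_\dd(C)$ whenever it is defined. Already $N^0_{1,1}=m$ on a suitable small resolution of $vw=xy(y+x^m)$; see \cite{Zhang}. (The degree $(d,d,0)$ statement in \cite{BK} is quoted from \cite{BKL} and concerns the generic case $m=1$.) Outside the range of Theorem~\ref{thm:local} we compute the residue invariants only, and we do not determine these neighborhood dependent numbers.
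\end{remark}

The closest earlier work is that of Karp, Liu, and Mari\~no \cite{KLM}, who attach chains of curves to the three branches and apply the topological vertex \cite{AKMV,LLLZ}. That formalism requires a torus preserving the volume form. No such torus exists once four of the branches are in general position.

Our proof combines the argument of Li and Ruan for flops \cite{LR} with the local theory of curves of Bryan and Pandharipande \cite{BP}. For Calabi-Yau torus actions, local curves with special fibers were studied in \cite{DFS,CDDP,Dia}. Their relation to the character variety formula of Hausel, Letellier, and Rodriguez-Villegas \cite{HLRV}, which is the case $\alpha=1$ of $\Omega_n$, is due to Chuang, Diaconescu, Donagi, and Pantev \cite{CDDP}.

\section{Local invariants and residue invariants}\label{sec:local}

Let $\M_g(C,\dd)$ be the set of connected genus $g$ stable maps to $Y$ with image in $C$ and degree $d_i$ on $C_i$. We say that $N^g_\dd(C)$ is \emph{defined} if this compact set is open in the moduli space of stable maps to $Y$. It is then the degree of the virtual class of the corresponding open substack.

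Let $V=T_pY$, and let $\ell_1,\dots,\ell_n\subset V$ be the tangent lines. Compactify $V$ to $\P^3$. Blow up the point at infinity of each $\ell_i$, and then the point where the proper transform of $\ell_i$ meets the exceptional divisor. For $n=3$ this is the blowup used in \cite{BK}. Remove the proper transforms of the plane at infinity and of the first $n$ exceptional divisors. The result
\[
X=V\cup D_1\cup\dots\cup D_n,\qquad D_i\cong\C^2,
\]
is the \emph{linear model}. If $(x,y,z)$ are linear coordinates in which $\ell_i$ is the $x$-axis, then $X_i=V\cup D_i$ is covered by $V$ and the chart
\begin{equation}\label{eq:chart}
(1/x,\;xy,\;xz),\qquad D_i=\{1/x=0\}.
\end{equation}
Thus $X_i$ is the total space of $\O(-1)\oplus\O(-1)$ over the closure of $\ell_i$, and $dx\,dy\,dz$ extends to a volume form on $X$. The closures of the $\ell_i$ form a closed vertex, which we also call $C$. The degrees of a curve class $\beta$ on $X$ are $d_i=\beta\cdot D_i$.

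By \eqref{eq:chart}, a linear form vanishing on $\ell_i$ vanishes along $D_i$, any other linear form has a simple pole along $D_i$, and a quadratic form vanishing on $\ell_i$ is regular along $D_i$.

Scalar multiplication on $V$ extends to $X$. The functions $y,z,xy,xz$ have positive weights, and they define a proper map $X_i\to\C^4$ whose zero fiber is $C_i$. Hence:
\begin{itemize}
\item[($*$)] If $K\subset X_i$ is compact, then $\epsilon K$ lies in any given neighborhood of $C_i$ for all small $\epsilon\neq0$.
\end{itemize}
In particular, every stable map to $X$ flows to a map to $C$ as $\epsilon\to0$. On the other hand, the orbit of a point of $X\setminus C$ has no limit as $\epsilon\to\infty$, so every compact invariant subset of $X$ lies in $C$. The fixed locus of $\M_g(X,\dd)$ is therefore proper, and we define
\[
R^g_\dd=\int_{[\M_g(X,\dd)^{\C^\times}]^{vir}}\frac1{e(N^{vir})} .
\]
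This is a rational number, since the virtual dimension is zero. If $\M_g(X,\dd)$ is proper, it is the ordinary invariant \cite{GP}.

\begin{lemma}\label{lem:indep}
$R^g_\dd$ is independent of the distinct lines $\ell_i$. It is symmetric in the $d_i$, and it does not change when a zero entry is deleted.
\end{lemma}

\textsc{Proof:} The fixed points are the origin, with weights $(t,t,t)$, and the points $C_i\cap D_i$, with weights $(-t,2t,2t)$. Fixed maps consist of contracted components and Galois covers of the $C_i$, so the fixed loci are indexed by the usual graphs \cite{GP}. For a cover $f$ of degree $k$ we have $H^0(f^*N_{C_i})=0$, and the weights $(1+a/k)t$, $0<a<k$, of $H^1(f^*N_{C_i})$ are non-zero. So each fixed locus is a finite quotient of a product of spaces $\M_{h,m}$, with its usual fundamental class. By the normalization sequence, its contribution depends only on the graph and on the weights just listed. \qed

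We will apply Li's degeneration formula \cite{Li} to residue invariants, as in \cite{BP,LLLZ}. The formula is an identity of equivariant virtual cycles, and in each of our degenerations the fixed loci are proper over the base, so both sides may be localized. Disconnected series always exclude contracted connected components.

\section{The closed vertex and invariants of its linear model}\label{sec:model}

In this section we prove that $N^g_\dd(C)=R^g_\dd$ in the cases listed in Theorem~\ref{thm:local}.

\begin{proposition}\label{prop:model}
Let $C\subset Y$ be a closed vertex with linear model $X$. If every map in $\M_g(X,\dd)$ has image in $C$, then $N^g_\dd(C)$ is defined in $Y$ and equals $R^g_\dd$.
\end{proposition}

\textsc{Proof:} We construct a family of complex manifolds $\mathcal{Y}\to\C$ with fiber $Y$ over $\epsilon\neq0$ and fiber $X$ over $0$.

By Grauert's theorem \cite{Grauert}, a $(-1,-1)$-curve has an analytic neighborhood isomorphic to a neighborhood of the zero section in its normal bundle. So there is an open embedding $\psi_i:W_i\to Y$ of a neighborhood $W_i$ of $C_i\subset X_i$ which takes $C_i$ to $C_i$. The automorphisms of $X_i$ act transitively on $C_i$ and include every linear automorphism of $V$ preserving $\ell_i$. We may thus assume that $\psi_i(0)=p$ and $d_0\psi_i=\mathrm{id}_V$.

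Let $\mathcal{D}=(Y\times\C^\times)\sqcup V$ be the deformation to the normal cone of $p$. By ($*$), the set
\[
\mathcal{X}_i=\{(v,\epsilon)\in X_i\times\C:\ \epsilon=0\text{ or }\epsilon v\in W_i\}
\]
is open. The map $(v,\epsilon)\mapsto(\psi_i(\epsilon v),\epsilon)$ extends, by the identity on $V\times0$, to an open embedding of $\mathcal{X}_i\setminus(D_i\times0)$ in $\mathcal{D}$. Gluing each $\mathcal{X}_i$ to $\mathcal{D}$ along this embedding gives $\mathcal{Y}$.

To see that $\mathcal{Y}$ is Hausdorff, we need only separate points of $D_i\times0$ from points of $D_j\times0$ for $i\neq j$. Suppose that a sequence $(y_k,\epsilon_k)\in Y\times\C^\times$ converges to a point of each. By ($*$), $y_k$ approaches both $C_i$ and $C_j$, so $y_k\to p$. The chart \eqref{eq:chart} shows that its limiting direction at $p$ is both $\ell_i$ and $\ell_j$, a contradiction.

By hypothesis $\M_g(X,\dd)$ is compact. In the space of stable maps to the fibers of $\mathcal{Y}$, it therefore has an open neighborhood $\mathcal{U}$ which is proper over a small disc $\Delta$ and has central fiber $\M_g(X,\dd)$. Over $\Delta\setminus0$, the set $\mathcal{U}$ is open and closed in $\M_g(Y)\times(\Delta\setminus0)$. Hence the open set $\mathcal{U}_\epsilon\subset\M_g(Y)$ does not depend on $\epsilon\neq0$. By properness and ($*$), the images of the maps in $\mathcal{U}_\epsilon$ lie in arbitrarily small neighborhoods of $C$ as $\epsilon\to0$. So they lie in $C$.

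The closure of $C\times\C^\times$ in $\mathcal{Y}$ is the union of the surfaces $C_i\times\C\subset\mathcal{X}_i$, which is proper over $\C$. Thus maps to $C\subset Y$ specialize to maps to $C\subset X$ with the same degrees. It follows that $\mathcal{U}_\epsilon=\M_g(C,\dd)$, so $N^g_\dd(C)$ is defined. The degree of the virtual class is constant in proper analytic families (see \cite{BKL,Pardon}), and on the central fiber it is $R^g_\dd$. \qed

\begin{lemma}\label{lem:four}
Under the hypotheses of Theorem~\ref{thm:local}(a), every map in $\M_g(X,\dd)$ has image in $C$. If all $d_i>0$ and those hypotheses fail, then $N^g_\dd(C)$ is undefined in $X$ for every $g\geq1$.
\end{lemma}

\textsc{Proof:} Adding lines enlarges $X$, so for the first claim we may take $n=4$. Choose coordinates in which the lines are spanned by $(\pm1,\pm1,1)$. The map
\[
\Phi=(x^2-z^2,\;y^2-z^2)
\]
extends to $X$, and it restricts to a linear isomorphism on each $D_i$. So each fiber is a complete curve meeting each $D_i$ once. The zero fiber is $C$. The fiber over $(s_1,s_2)\neq0$ is a smooth irreducible curve of genus one if $s_1s_2(s_1-s_2)\neq0$. Otherwise it is a pair of intersecting conics, of degrees $(1,1,0,0)$ and $(0,0,1,1)$ up to order. A connected stable map lies in one fiber. If that fiber is not $C$, the degree is a permutation of $(a,a,b,b)$.

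For the second claim, by ($*$) it suffices to find a stable map of degree $\dd$ whose image is not in $C$. If $\ell_1,\ell_2,\ell_3$ are coplanar, let $\Gamma$ be a hyperbola with asymptotes $\ell_1,\ell_2$. It has degree $(1,1,0,\dots,0)$ and meets $C_3$. If no three lines are coplanar and $n\geq5$, let $\Gamma$ be the fiber of $\Phi$, formed from the first four lines, through a non-zero point of $\ell_5$. In both cases, adding components of $C$ to $\Gamma$ gives a connected cycle of degree $\dd$. In degree $(a,a,b,b)$, use $a$ copies of one conic and $b$ copies of the other. Each of these cycles is the image of a tree of curves of total genus at most one, and a contracted component raises the genus as needed. \qed

\begin{lemma}\label{lem:odd}
If $|\dd|$ is odd and the lines are general, then every map in $\M_0(X,\dd)$ has image in $C$.
\end{lemma}

\textsc{Proof:} First suppose that the lines lie on the cone $\varphi=xy+z^2=0$ and that $x$ vanishes on none of them. Then $\varphi$ is regular on $X$, so it takes a constant value $s^2$ on the image of a connected map. Let $\Gamma$ be the normalization of a component of the image, and consider the form
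\[
\theta=x\,d(z/x)=dz-z\,\frac{dx}x
\]
on $\Gamma$. It is unchanged when $z$ is replaced by $z-cx$. For a suitable $c$, the function $z-cx$ vanishes along $D_i$, so $\theta$ is regular over $D_i$. At a zero of $x$ of order $m$ we have $z=\pm s$, so $\theta$ has at worst a simple pole, with residue $\mp ms$. There are no other poles.

If $s\neq0$, the residue theorem shows that $x$ has an even number of zeros, counted with multiplicity. The number of poles of $x$ is the total degree of $\Gamma$. So every component has even total degree, which is impossible. Hence $s=0$, and $\theta$ is holomorphic on $\Gamma\cong\P^1$. Then $\theta=0$, so $z/x$ and $y/x=-(z/x)^2$ are constant. Thus $\Gamma$ is a complete curve which is the closure of a line through the origin, and so it is one of the $C_i$.

The set of configurations of lines for which the conclusion holds is constructible, and we have shown that it is non-empty. It remains to see that it is open in the analytic topology. For a configuration in this set, $\M_0(X,\dd)$ is compact. So for nearby configurations, $\M_0(C,\dd)$ lies in a compact open subset of $\M_0(X,\dd)$. That subset is a union of connected components, so by ($*$) it is all of $\M_0(X,\dd)$. The union of the images of all the maps is then compact and invariant, and hence lies in $C$. \qed

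This proves Theorem~\ref{thm:local}, apart from the values in (a).

\section{Computing the local invariants $N^g_\dd(C)$}\label{sec:computing}

We now deduce these values, and all of Theorem~\ref{thm:cremona} except case (4), from Theorem~\ref{thm:main}. The rest is proved in the subsequent sections.

Since $J_\lambda$ is homogeneous, $P_\lambda$ is a polynomial of degree $|\lambda|$ and
\[
Q^{|\lambda|}P_\lambda(1/Q)=P_\lambda(Q).
\]
So $\Omega_n$ and its logarithm are invariant under $(Q_0,Q_2)\mapsto(Q_0Q_2,Q_2^{-1})$. In each of their monomials, the exponent of $Q_2$ is at most that of $Q_0$.

Suppose $e>0$. By symmetry we may take $d_2\geq d_1$, so that $r=d_2+e-d_1$ is positive. The invariance above replaces $d_2$ by $r-d_2=e-d_1$ and keeps $r$ fixed. It therefore replaces $d_1$ by $e-d_2$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:indep}, $R^g_\dd=R^g_{\tau\dd}$.

Each step of the process in Theorem~\ref{thm:cremona} lowers $|\dd|$ by $2(d_1+d_2-e)$, so the process stops. For $k>l>0$, the invariants $R^g_{l,k}$ are given by the coefficient of $Q_0^{k-l}Q_2^k$, which is zero. The invariants $R^g_{k,k}$ are given by the coefficient of $Q_2^k$ in $\frac12\log E(Q_2)$, so $R^g_{k,k}=\frac12c_gk^{2g-3}$. Finally $R^g_k=c_gk^{2g-3}$ by \cite{FP}. This proves cases (1), (2), and (3).

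Now let $n=4$. Write $\varepsilon_i$ for the standard basis of $\Z^4$ and put $\delta=(1,1,1,1)$. The linear involution $\tau$ fixes $\delta$ and sends
\[
\varepsilon_1,\ \varepsilon_2,\ \varepsilon_3,\ \varepsilon_4\quad\text{to}\quad-\varepsilon_1,\ -\varepsilon_2,\ \delta-\varepsilon_4,\ \delta-\varepsilon_3 .
\]
Hence $\tau$ and the permutations preserve each of the sets
\[
S_k=\bigcup_ik(\pm\varepsilon_i+\Z\delta),\qquad S'=\bigcup_{i<j}\bigl(\Z(\varepsilon_i+\varepsilon_j)+\Z\delta\bigr).
\]
The degrees in Theorem~\ref{thm:local}(a) are those outside $S'$. For these, the process cannot end in case (3). Nor can it end in case (4), where the sorted vector would be a multiple of $\delta$. In case (2) we have $\dd\in S_k$. In case (1), the last vector either has entries of both signs or is $(k,l,0,0)$ with $k>l>0$, and such a vector lies in none of the sets $S_1,S_2,\dots$. This completes the proof of Theorem~\ref{thm:local}. \qed

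\section{The geometry of the flop}\label{sec:flop}

In this section we identify $R^g_\dd$ with an invariant of a threefold fibered over $\P^1$.

Let $L_1,L_2$ be line bundles of degrees $k_1,k_2$ on $B=\P^1$, and choose finitely many points of $B$. Over each, blow up $\P(L_1\oplus\O)$ at the point at infinity of the fiber, and then at the point where the proper transform of the fiber meets the exceptional curve. Remove the proper transforms of the section at infinity and of the first exceptional curves. This gives a surface $\Sigma\to B$. We call the total space of the pullback of $L_2$ to $\Sigma$ a \emph{comb of level $(k_1,k_2)$}.

Concretely, let $w$ be a coordinate at one of the chosen points and let $\xi,\zeta$ be fiber coordinates on $L_1,L_2$. We have added to $L_1\oplus L_2$ the divisor $1/\xi=0$ in the chart
\begin{equation}\label{eq:tooth}
(1/\xi,\;\xi^2w,\;\zeta).
\end{equation}
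The $\xi$-axis closes up to a $(-2)$-curve of $\Sigma$, which we call a \emph{tooth}. A curve class has a degree $r$ over $B$, and a degree on each tooth, namely its intersection number with the added divisor. The torus $(\C^\times)^2$ scales $L_1,L_2$ with weights $t_1,t_2$. Fixed non-constant maps lie in the union of $B$ and the teeth, so residue invariants are defined.

By Lemma~\ref{lem:indep}, we may take $\ell_1$ to be the $z$-axis and $\ell_2,\dots,\ell_n$ to lie in the plane $z=0$. Let $X^+$ be the flop of $X$ along $C_1$. The flop of $X_1$ is $\O(-1)\oplus\O(-1)$ over $B=\{[x:y]\}$, with tautological vectors $(x,y)$ and $(zx,zy)$. If $\ell_i$ is the $x$-axis, then
\[
w=y/x,\qquad\xi=x,\qquad\zeta=xz,
\]
and \eqref{eq:chart} becomes \eqref{eq:tooth}. Thus $X^+$ is a comb of level $(-1,-1)$ whose teeth are the proper transforms of $C_2,\dots,C_n$. The scaling action has weights
\[
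(t_1,t_2)=(t,2t).
\]

\begin{lemma}\label{lem:flop}
Let $\dd\in\Z^n$ with $(d_2,\dots,d_n)\neq0$, and let $r=d_2+\dots+d_n-d_1$. Then $R^g_\dd$ is the connected genus $g$ residue invariant of $X^+$ in degree $(r;d_2,\dots,d_n)$, at $t_2=2t_1$.
\end{lemma}

\textsc{Proof:} We follow \cite{LR}. A residue invariant of negative virtual dimension need not vanish, so the dimension count must be made on the compact side of the degeneration.

Let $\hat X$ be the blowup of $X$ along $C_1$, which is also the blowup of $X^+$ along $B$. Let $F\cong\P^1\times\P^1$ be the exceptional divisor. Deformation to the normal cone degenerates $X$ equivariantly to $\hat X\cup_FP$, where
\[
P=\P(\O(-1)\oplus\O(-1)\oplus\O),\qquad-K_P=3F.
\]
The space of relative maps to $(P,F)$ with contact partition $\mu$ is proper, of virtual dimension $2|\mu|+\ell(\mu)$. The equivariant diagonal of $F$ is a sum of products of non-localized classes, each of complex degree at most two. So the relative insertions have total degree at most $2\ell(\mu)$. If $\mu$ is not empty, the invariant of $(P,F)$ is a polynomial in $t$ of negative degree, and hence is zero.

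Only the empty partition survives. So the connected series of $X$ is the sum of the connected series of $(\hat X,F)$ and of $(P,F)$ with no contact. Classes from $P$ have $d_2=\dots=d_n=0$. The same argument applies to $X^+$. Both invariants in the lemma are therefore given by invariants of $(\hat X,F)$ in classes $\hat\beta$ with $\hat\beta\cdot F=0$.

It remains to match the degrees. The divisor on $\hat X$ of a general linear form in $x,y$ is
\[
\Pi+F+D_1-D_2-\dots-D_n,
\]
where $\Pi$ is a fiber of $\hat X\to B$ and the $D_i$ are pulled back from $X$. Intersecting with $\hat\beta$ gives $r+d_1-d_2-\dots-d_n=0$. \qed

\section{Invariants of combs}\label{sec:combs}

We now prove Theorem~\ref{thm:main} by degenerating the base of the comb. Put $\alpha=-t_1/t_2$ and $\tilde p_k=it_2\,p_k$.

Consider a comb relative to $s$ fibers $\C^2$ away from the teeth. As in \cite{BP}, we weight its disconnected genus $h$ invariant with contact partitions $\mu^1,\dots,\mu^s$ of $r$ by
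\[
u^{\,2h-2+\sum\ell(\mu^j)+r(2-s+k_1+k_2)}\;\tilde p_{\mu^1}\otimes\dots\otimes\tilde p_{\mu^s}.
\]
When the base degenerates, the levels add and the teeth are distributed among the components. The degeneration formula contracts these tensors using
\[
\langle\tilde p_\mu,\tilde p_\nu\rangle=\delta_{\mu\nu}\,\mathfrak{z}(\mu)(t_1t_2)^{\ell(\mu)},
\]
which is the Jack pairing of the introduction. A \emph{cap} is the case $s=1$. We use the following results of Bryan and Pandharipande on combs with no teeth \cite[Sections 3, 4, 6, 7, 10]{BP}.

\begin{enumerate}
\item[(i)] The level $(0,0)$ theory makes $\Lambda_r$ a commutative Frobenius algebra over $\C[t_1^{\pm1},t_2^{\pm1}]((u))$. Its product $\star$ is given by the case $s=3$, and its unit is the level $(0,0)$ cap.
\item[(ii)] Multiplication by the element which inserts the contact condition $(2,1^{r-2})$ is the operator
\begin{multline*}
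\frac12\sum_{k,l}\Bigl((k+l)\tilde p_k\tilde p_l\tilde\partial_{k+l}+t_1t_2\,kl\,\tilde p_{k+l}\tilde\partial_k\tilde\partial_l\Bigr)\\
+\frac{t_1+t_2}2\sum_k\Bigl(k^2\cot\frac{ku}2-k\cot\frac u2\Bigr)\tilde p_k\tilde\partial_k ,
\end{multline*}
where $\tilde\partial_k=\partial/\partial\tilde p_k$. On $\Lambda_r$ this is $it_2\sM$ plus a scalar.
\item[(iii)] The level $(-1,0)$ cap, summed over $r$, is
\[
\sA=\exp\sum_k\frac{(-1)^{k-1}\,\tilde p_k}{t_2\,k\cdot2\sin(ku/2)}=\exp\sum_k\frac{(-1)^kp_k}{k[k]}.
\]
The level $(0,-1)$ cap $\sA'$ is obtained by multiplying the exponent by $t_2/t_1$.
\item[(iv)] When $t_1+t_2=0$, the level $(0,0)$ theory reduces to Hurwitz theory. The idempotents of $\Lambda_r$ are then proportional to the Schur functions in the variables $p_k$.
\end{enumerate}

We need one further cap. Set
\[
\sA(Q)=\exp\sum_k\frac{(-1)^k(1+Q^k)\,p_k}{k[k]} .
\]

\begin{lemma}\label{lem:cap}
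The level $(-1,0)$ cap with one tooth, whose degree is recorded by $Q$, is $E(Q)^{-\alpha}\sA(Q)$.
\end{lemma}

\textsc{Proof:} The threefold is $\Sigma\times\C$. Put the tooth at $w=0$ and the relative fiber $G\subset\Sigma$ at $w=\infty$. The functions $(\xi w,\xi^2w)$ exhibit $\Sigma$ as the blowup of $\C^2$ at the origin and then at the infinitely near point on the first axis. The proper transform of that axis is $G$, the second exceptional curve is $B$, and the proper transform of the first is the tooth. In particular, the spaces of connected non-constant relative maps to $(\Sigma,G)$ are proper. Their virtual dimension is $g-1+\ell(\mu)$. The connected invariants of the threefold are the $t_1$-equivariant integrals over these spaces of the Hodge class
\[
\frac1{t_2}\sum_{j=0}^g(-1)^j\lambda_j\,t_2^{g-j}.
\]

Suppose $r>0$. For degree reasons only $\mu=(r)$ and $j=g$ contribute, and the integral of $\lambda_g$ does not involve $t_1$. We may therefore compute it after any deformation of the pair in which the moduli spaces remain proper. Move the center of the second blowup along the axis, away from the origin. The surface now has two disjoint exceptional curves, whose classes are $B$ and $B$ plus the tooth. Every connected map lies over one of them, and near each the pair is isomorphic to $\O(-1)$ relative to a fiber. By (iii), the connected invariants with $r>0$ sum to $\log\sA(Q)$.

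Suppose $r=0$. The maps then cover the tooth, whose neighborhood $\Sigma\setminus G$ is $T^*\P^1$. The group $PGL_2\times\C^\times$ acts on $T^*\P^1$, with the second factor scaling the fibers. Our torus acts through this group, and its weight in the second factor is the weight $t_1$ of $d\xi\wedge dw$. The integrals of the $\lambda_j$ have degree at most one, and $H^2(BPGL_2;\mathbb{Q})=0$. So they are the same as for the fiberwise action of weight $t_1$. The disconnected series is thus that of the level $(-2,0)$ curve, namely
\[
\sum_kQ^k\langle\sA,\sA\rangle_k=\exp\sum_k\frac{\alpha\,Q^k}{k[k]^2}=E(Q)^{-\alpha},
\]
where the subscript denotes the pairing on $\Lambda_k$. \qed

\medskip
\textsc{Proof of Theorem~\ref{thm:main}:} By (i), $\sA$ is invertible in each $\Lambda_r$, with inverse the level $(1,0)$ cap. Put
\[
\sB(Q)=\sA^{-1}\star\sA(Q),
\]
which is a polynomial in $Q$ in each $\Lambda_r$. By Lemma~\ref{lem:cap}, the level $(0,0)$ cap with one tooth is $E(Q)^{-\alpha}\sB(Q)$.

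We next diagonalize $\sB(Q)$. At $\alpha=0$, the operator $\sM$ is triangular in the basis $p_\mu$ ordered by length. Its diagonal entries
\[
-\frac12\sum_i\mu_i^2\,\frac{1+q^{\mu_i}}{1-q^{\mu_i}}
\]
are distinct, since the functions $(1+q^k)/(1-q^k)$ are linearly independent. So $\sM$ has distinct eigenvalues when $\alpha$ is an indeterminate. Extend scalars to an algebraically closed field. By (i) and (ii), the $J_\lambda$ are orthogonal and are eigenvectors of every multiplication operator. If $v\star J_\lambda=v_\lambda J_\lambda$, then
\[
\langle v\star\sA,J_\lambda\rangle=v_\lambda\langle\sA,J_\lambda\rangle .
\]
Every vector has the form $v\star\sA$, so $\langle\sA,J_\lambda\rangle\neq0$. Pairing with $\exp\sum a_kp_k/k$ is the substitution $p_k=\alpha a_k$, so
\[
\langle\sA(Q),J_\lambda\rangle=(-1)^{|\lambda|}P_\lambda(Q).
\]
Hence $P_\lambda(0)\neq0$, and the eigenvalue of $\sB(Q)$ on $J_\lambda$ is $P_\lambda(Q)/P_\lambda(0)$. Expanding in the basis $J_\lambda$ gives
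\begin{equation}\label{eq:omega}
\Omega_n=\sum_rQ_0^r\,\bigl\langle\sA,\ \sA\star\sB(Q_1)\star\dots\star\sB(Q_n)\bigr\rangle_r .
\end{equation}

The coefficients of $\Omega_n$ are symmetric in the eigenlines of $\sM$ and involve only integer powers of $q$, so they lie in $\mathbb{Q}(\alpha,q)$. By \eqref{eq:omega}, their expansions in $u$ have coefficients in $\C[\alpha^{\pm1}]$. They therefore have no pole along $\alpha=-1/2$ or $\alpha=1$, and may be specialized there either before or after expanding.

Degenerate $X^+$ so that each tooth lies on its own level $(0,0)$ cap, two further caps have levels $(-1,0)$ and $(0,-1)$, and all are attached to a central component of level $(0,0)$. The disconnected series of $X^+$ is then
\[
\prod_{i=2}^nE(Q_i)^{-\alpha}\cdot\sum_rQ_0^r\,\bigl\langle\sA,\ \sA'\star\sB(Q_2)\star\dots\star\sB(Q_n)\bigr\rangle_r .
\]
Now set $t_2=2t_1$, so that $\alpha=-1/2$. For this ratio of the weights, (iii) gives
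\[
\sA'=\sA(1)=\sA\star\sB(1).
\]
By \eqref{eq:omega}, the series becomes
\[
\prod_{i=2}^nE(Q_i)^{1/2}\cdot\Omega_n(Q_0;1,Q_2,\dots,Q_n).
\]
Taking the logarithm and applying Lemma~\ref{lem:flop} proves the theorem. \qed

\section{Positivity in genus zero}\label{sec:positive}

It remains to prove case (4) of Theorem~\ref{thm:cremona}. We do this by writing $R^0_\dd$ as a sum of Euler characteristics.

Let $\vv=(r;v_1,\dots,v_n)$ with $r>0$ and $0\leq v_i\leq r$. Let $\mathcal{M}_\vv$ be the variety of conjugacy classes of $n$-tuples of semisimple $r\times r$ matrices with product $1$, where the $i$th matrix has fixed generic eigenvalues of multiplicities $r-v_i$ and $v_i$. We use three known results.

First, put $s_\lambda(Q)=s_\lambda|_{p_k=(1+Q^k)/(1-q^k)}$, where $s_\lambda$ is the Schur function. Hausel, Letellier, and Rodriguez-Villegas \cite[Theorem 1.2.3]{HLRV} prove that
\begin{equation}\label{eq:hlrv}
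\log\sum_\lambda(qQ_0)^{|\lambda|}s_\lambda(0)^2\prod_{i=1}^n\frac{s_\lambda(Q_i)}{s_\lambda(0)}=\sum_\vv\sum_{k\geq1}\frac{H_\vv(q^k)}{k[k]^2}\bigl(Q_0^rQ_1^{v_1}\cdots Q_n^{v_n}\bigr)^k,
\end{equation}
where $H_\vv(q)$ is $q^{-\dim\mathcal{M}_\vv/2}$ times the $E$-polynomial of $\mathcal{M}_\vv$. In particular, $H_\vv(1)=\chi(\mathcal{M}_\vv)$.

Second, Mellit \cite{Mellit} proves the formula for the Poincar\'e polynomial of $\mathcal{M}_\vv$ conjectured in \cite{HLRV}. For the punctured sphere that formula contains only even powers. So $\chi(\mathcal{M}_\vv)>0$ whenever $\mathcal{M}_\vv$ is non-empty.

Third, Crawley-Boevey \cite{CB} proves that $\mathcal{M}_\vv$ is non-empty exactly when $\vv$ is a root of the star-shaped graph with $n$ legs of length one. Roots are preserved by the reflection $r\mapsto\sum v_i-r$. By \cite{Kac}, $\vv$ is a root if
\begin{equation}\label{eq:fund}
2v_i\leq r\ \text{ for all $i$},\qquad\text{and}\qquad2r\leq\sum v_i .
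\end{equation}

\begin{proposition}\label{prop:zero}
Let $\dd\in\Z^n_{\geq0}$ with $r=d_2+\dots+d_n-d_1>0$ and $d_2,\dots,d_n\leq r$. Put $\vv_j=(r;j,d_2,\dots,d_n)$. Then
\[
R^0_\dd=\frac12\sum_{j=0}^r\ \sum_{k\mid\vv_j}\frac{\chi(\mathcal{M}_{\vv_j/k})}{k^3}.
\]
\end{proposition}

\textsc{Proof:} By \eqref{eq:omega}, $\log\Omega_n$ is the part with $r>0$ of the connected series of the level $(-2,0)$ comb with $n$ teeth. This comb is $\Sigma\times\C$. Its connected genus zero invariants are $1/t_2$ times functions of $t_1$, and they are homogeneous of degree zero. So the coefficient of $u^{-2}$ in $\log\Omega_n$ is $\alpha$ times its value at $\alpha=1$.

At $\alpha=1$ we may expand \eqref{eq:omega} in Schur functions, by (iv). The substitution $p_k=(1+Q^k)/[k]$ sends $s_\lambda$ to $(-q^{1/2})^{|\lambda|}s_{\lambda'}(Q)$, where $\lambda'$ is the conjugate partition. Hence $\log\Omega_n|_{\alpha=1}$ is the left side of \eqref{eq:hlrv}. The coefficient of $u^{-2}$ in $H_\vv(q^k)/(k[k]^2)$ is $-\chi(\mathcal{M}_\vv)/k^3$. Multiply by $\alpha=-1/2$, set $Q_1=1$, and apply Theorem~\ref{thm:main}. \qed

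Now suppose that $\dd\neq0$, that $d_1\geq\dots\geq d_n\geq0$, and that $d_1+d_2\leq e$. Then
\[
r=|\dd|-2d_1\geq2d_2>0,
\]
so Proposition~\ref{prop:zero} applies. All of its terms are non-negative, so it suffices to find one $j$ for which $\vv_j$ is a root. If $r\leq2d_1$, take $j=\lfloor r/2\rfloor$. Then
\[
j+d_2+\dots+d_n=j+r+d_1\geq2r,
\]
and \eqref{eq:fund} holds. If $r>2d_1$, take $j=d_1$. The reflection sends $\vv_j$ to $(2d_1;d_1,\dots,d_n)$, which satisfies \eqref{eq:fund} because $|\dd|>4d_1$. In both cases $R^0_\dd>0$, and the proof of Theorem~\ref{thm:cremona} is complete. \qed

\end{document}
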